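\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{open}{Open Question}

\newcommand{\ags}{\mathcal{N}}
\newcommand{\itms}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Ordinal Fairness with Market Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study allocations of $m$ indivisible goods among $n$ agents that are fair both under the agents' subjective utilities and under a common market valuation. Barman, Ebadian, Latifian, and Shah proved that stochastic-dominance envy-freeness up to one good (SD-EF1) cannot be guaranteed on both sides. They asked whether SD-EF1 for the agents can be combined with ordinary EF1 for the market.

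We settle this question for every $n$: the answer is yes for two agents and no for three or more. In the latter case, even if the agents accept SD-EF$k$ for an arbitrary constant $k$, the envy under market values may have to be $\Omega(m/n)$ goods, which is the largest possible order. We also bound how far the agents' guarantee must be relaxed. SD-EF1 for the market is always compatible with SD-EF$k$ for the agents with $k=O(\sqrt n\log m)$, and this is optimal for every fixed $n\ge 2$. With EF1 for the market, $k=\Omega(\sqrt n+\sqrt{\log m})$ is necessary whenever $n\ge3$ and $m\ge n^4$.
\end{abstract}

\section{Introduction}

When an estate is divided, the heirs typically expect shares of about the same appraised value, and each heir also wants a share that she likes as much as anyone else's. Barman, Ebadian, Latifian, and Shah~\cite{BELS} formalized these two demands as \emph{fair division with market values}. Every agent has an additive subjective utility, there is one additive market valuation, and an allocation must be fair under both.

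Two notions of fairness are central to their work. Envy-freeness up to one good (EF1) compares the values of bundles. Its stochastic-dominance version (SD-EF1) uses only the ranking of the goods, and implies EF1 for every additive valuation consistent with that ranking. The main results of~\cite{BELS} are that SD-EF1 on both sides can be impossible, and that EF1 for the agents together with SD-EF1 for the market is always possible. The opposite combination, SD-EF1 for the agents and EF1 for the market, is their Open Question~1.

This combination matches the information that is often available: an appraiser reports prices, while the agents report rankings. There is also reason to expect it to be feasible. Round-robin is SD-EF1, it leaves a great deal of freedom, and market EF1 adds just one inequality for each pair of agents. We show that this expectation is correct for two agents and wrong, by a wide margin, for any larger number.

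\subsection{Our Contributions}

We write EF$k$ and SD-EF$k$ for the relaxations in which up to $k$ goods may be removed from the envied bundle, and abbreviate ``with respect to'' as w.r.t.

Section~\ref{sec:main} resolves the open question. For two agents, an allocation that is SD-EF1 w.r.t.\ the subjective utilities and EF1 w.r.t.\ the market valuation exists and can be found in polynomial time, even if the market valuation is only monotone (Theorem~\ref{thm:two}). Our main result (Theorem~\ref{thm:main}) is that for every $n\ge3$ there are instances in which no allocation is SD-EF$k$ for the agents and EF$c$ for the market, for any
\[
c\le 2^{-O(k^2)}\cdot m/n .
\]
So the impossibility in~\cite{BELS} survives dropping stochastic dominance on the market side and relaxing both sides by any constant number of goods. For fixed $k$ the bound on $c$ is tight up to a constant factor. The key observation is that when utilities differ only by multiples of the market valuation, equal market values leave no gains from trade. The agents' one-sided constraints then become two-sided on average, and discrepancy lower bounds apply.

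Section~\ref{sec:relax} asks how large $k$ must be. SD-EF$k$ on both sides requires $k=\Omega(\log (m/n))$ for every $n\ge2$ (Theorem~\ref{thm:both}), whereas the example in~\cite{BELS} excludes only $k=1$. With many agents, even EF$k$ for the market requires $k=\Omega(\sqrt n)$ (Theorem~\ref{thm:many}). Conversely, $k=O(\sqrt n\log m)$ is always compatible with SD-EF1 for the market (Theorem~\ref{thm:upper}). Table~\ref{tab:summary} collects these bounds. We do not close the gap between $\sqrt{\log m}$ and $\log m$ in its second row.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcc}
\toprule
 & \textbf{Market EF1} & \textbf{Market SD-EF1}\\
\midrule
$n=2$ & $1$ (Thm.~\ref{thm:two}) & $\Theta(\log m)$ (Thms.~\ref{thm:both},~\ref{thm:upper})\\
fixed $n\ge3$ & $\Omega(\sqrt{\log m})$, $O(\log m)$ (Thms.~\ref{thm:main},~\ref{thm:upper}) & $\Theta(\log m)$ (Thms.~\ref{thm:both},~\ref{thm:upper})\\
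any $n$, $m\ge n^4$ & \multicolumn{2}{c}{$\Omega(\sqrt n)$, $O(\sqrt n\log m)$ (Thms.~\ref{thm:many},~\ref{thm:upper})}\\
\bottomrule
\end{tabular}
\caption{The least $k\ge1$ for which SD-EF$k$ for the agents can be guaranteed together with the stated market property. The lower bounds also hold if the market property is relaxed to $k$ goods.}
\label{tab:summary}
\end{table}

\subsection{Related Work}

The closest work is~\cite{BELS}. Its positive result follows from the algorithm of Biswas and Barman~\cite{BB} for cardinality constraints; see also Bu et al.~\cite{Bu}, who allow a different market valuation for each agent. Cookson, Ebadian, and Shah show that SD-EF1 can be incompatible with partition matroid constraints~\cite{CES1} and with EF1 on each day of a temporal allocation~\cite{CES2}. Those settings impose a separate requirement on each category or day, while market EF1 concerns only the total value of each bundle. More recent work treats balanced allocations that are efficient~\cite{CSV} or fair under general valuations~\cite{Dup}, and equal-length cake division~\cite{KRS}. To our knowledge, the question studied here had remained open.

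Our techniques come from discrepancy theory, which has been applied before to ordinal envy in online allocation~\cite{JKS} and to fair division among groups~\cite{MS,CLS,MM}. We use the three permutations with which Newman and Nikolov~\cite{NN} disproved Beck's conjecture. We also use the martingale with which Franks~\cite{Franks} proved an $\Omega(\sqrt{\log m})$ bound on the root-mean-squared discrepancy of six permutations. Our application needs a first-moment bound, for $n$ colors and with arbitrary offsets, so we prove one. What is new is the reduction in Lemma~\ref{lem:market}, together with the observation that these three permutations are induced by utilities of the form that it requires. Other borrowed ideas are credited where they are used.

\section{Preliminaries}

An instance consists of agents $\ags=[n]$, a set $\itms$ of $m$ goods, subjective utilities $(u_i)_{i\in\ags}$, and a market valuation $v$. These functions are nonnegative and additive, except that $v$ may be any monotone set function in Theorem~\ref{thm:two}. An allocation $A=(A_1,\dots,A_n)$ is a partition of $\itms$.

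\begin{definition}[EF$c$]
An allocation $A$ is EF$c$ w.r.t.\ the market valuation if, for all $i,j\in\ags$, there is $S\subseteq A_j$ with $|S|\le c$ and $v(A_i)\ge v(A_j\setminus S)$.
\end{definition}

The \emph{top sets} of $u_i$ are the sets $T_i(\theta):=\{g\in\itms: u_i(g)>\theta\}$ for real $\theta$. The top sets of $v$ are defined in the same way.

\begin{definition}[SD-EF$k$]
An allocation $A$ is SD-EF$k$ w.r.t.\ the subjective utilities if $|A_i\cap T|\ge|A_j\cap T|-k$ for all $i,j\in\ags$ and every top set $T$ of $u_i$. It is SD-EF$k$ w.r.t.\ the market valuation if the same holds for every top set $T$ of $v$.
\end{definition}

Equivalently, $A_i$ stochastically dominates what remains of $A_j$ after its $k$ best goods are removed. Thus $k=1$ gives the definition in~\cite{BELS}, and SD-EF$k$ implies EF$k$. Breaking ties only adds top sets. Hence we may break ties arbitrarily in positive results, and our negative results persist under any tie-breaking by the agents.

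For $B,T\subseteq\itms$, the \emph{deviation} of $B$ on $T$ is
\[
\delta_B(T):=|B\cap T|-|T|/n .
\]
It is additive in $T$, and $\sum_{j}\delta_{A_j}(T)=0$ for every allocation $A$.

\section{SD-EF1 for the Agents and EF1 for the Market}\label{sec:main}

\subsection{Two Agents}

We connect an allocation to its mirror image by swaps that preserve SD-EF1. A discrete intermediate value argument, of the kind used by Kyropoulou, Suksompong, and Voudouris~\cite{KSV}, then finds a point on this path that is fair for the market.

\begin{theorem}\label{thm:two}
For two agents and any monotone market valuation, there is an allocation that is SD-EF1 w.r.t.\ the subjective utilities and EF1 w.r.t.\ the market valuation. It can be computed in polynomial time with value queries to $v$.
\end{theorem}

\begin{proof}
Fix strict rankings consistent with $u_1$ and $u_2$. If $m$ is odd, add a good that both agents rank last and that has zero marginal market value; deleting it at the end preserves both properties. Call the goods in positions $\{1,2\},\{3,4\},\dots$ of agent $i$'s ranking the \emph{$i$-pairs}. An allocation that splits every $i$-pair satisfies the SD-EF1 inequalities of agent $i$. The union of two perfect matchings is bipartite, so some partition $(X,Y)$ splits all $1$-pairs and all $2$-pairs. Both $(X,Y)$ and $(Y,X)$ are SD-EF1.

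Let $A^*$ give agent $2$ the good she prefers in each $1$-pair, and give agent $1$ the other. Move from $(X,Y)$ to $A^*$ by swapping, one pair at a time, the $1$-pairs on which they differ. Every $1$-pair stays split, so agent $1$'s inequalities continue to hold. Each swap gives agent $2$ a better good, so $|A_2\cap T|-|A_1\cap T|$ does not decrease for any of her top sets $T$. The same applies to the move from $(Y,X)$ to $A^*$. Joining the two sequences gives a path of $m/2$ swaps from $(X,Y)$ to $(Y,X)$ on which every allocation is SD-EF1.

Call agent $i$ \emph{ahead} if $v(A_i\setminus\{g\})>v(A_{3-i})$ for every $g\in A_i$. By monotonicity at most one agent is ahead, and the allocation is EF1 w.r.t.\ $v$ exactly when neither is. Suppose that someone is ahead at every point of the path. Different agents are ahead at its two ends, so there are consecutive allocations $A,A'$ with $i$ ahead in $A$ and $j\ne i$ ahead in $A'$. Let $g\in A_i$ and $g'\in A_j$ be the swapped goods. Then
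\[
v(A_j)<v(A_i\setminus\{g\})\le v(A_i')<v(A_j'\setminus\{g\})=v(A_j\setminus\{g'\})\le v(A_j),
\]
a contradiction. Testing every allocation on the path takes polynomial time.
\end{proof}

\subsection{Three or More Agents}

With a third agent, no constant relaxation on either side restores existence.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For all integers $n\ge3$, $k\ge1$, $c\ge1$, and $m\ge c\,n\,2^{Ck^2}$, there is an instance with $n$ agents and $m$ goods in which no allocation is SD-EF$k$ w.r.t.\ the subjective utilities and EF$c$ w.r.t.\ the market valuation. The agents have only three distinct utility functions.
\end{theorem}

The proof combines two lemmas. The first concerns utilities of the form $w+t_iv$. For these, every allocation with equal market values has the same total welfare. If no agent is far below her proportional share on any top set, then the agents cannot, on average, be far above it either.

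\begin{lemma}\label{lem:market}
Suppose that $u_i=w+t_iv$ for all $i$, where $w$ is additive and $t_i\in[0,1]$. Suppose also that $u_i(g)\le U$ and $v(g)\le V$ for all $i$ and $g$. If $A$ is SD-EF$k$ w.r.t.\ the subjective utilities and EF$c$ w.r.t.\ the market valuation, then some bundle $B$ of $A$ satisfies
\[
\frac1n\sum_{i\in\ags}\int_0^U\bigl|\delta_B(T_i(\theta))\bigr|\dd\theta\le 2kU+2cV .
\]
\end{lemma}

\begin{proof}
Let $T=T_i(\theta)$. The $n$ numbers $\delta_{A_j}(T)$ sum to zero and are all at most $\delta_{A_i}(T)+k$. This upper bound is therefore nonnegative, and
\begin{equation}\label{eq:onesided}
\sum_{j}|\delta_{A_j}(T)|=2\sum_j\max\{\delta_{A_j}(T),0\}\le 2n\bigl(\delta_{A_i}(T)+k\bigr).
\end{equation}
For every $S\subseteq\itms$ we have $\int_0^U|S\cap T_i(\theta)|\dd\theta=u_i(S)$. Hence
\[
\sum_i\int_0^U\delta_{A_i}(T_i(\theta))\dd\theta
=\sum_i\Bigl(u_i(A_i)-\frac{u_i(\itms)}{n}\Bigr)
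=\sum_i t_i\Bigl(v(A_i)-\frac{v(\itms)}{n}\Bigr)\le ncV .
\]
The terms involving $w$ cancel because $A$ is a partition. The inequality holds because EF$c$ gives $v(A_i)\le v(A_j)+cV$ for all $j$. Integrating~\eqref{eq:onesided} and summing over $i$, we obtain
\[
\sum_j\sum_i\int_0^U\bigl|\delta_{A_j}(T_i(\theta))\bigr|\dd\theta\le 2n^2(cV+kU).
\]
Take $B=A_j$ for the $j$ with the smallest contribution.
\end{proof}

The second lemma provides goods on which every bundle has a large average deviation.

\paragraph{The gadget.}
Fix $n\ge2$ and $d\ge1$, and let $q:=3^d$. Consider the ternary tree whose nodes are the words over $\{0,1,2\}$ of length at most $d$. For a leaf $x=x_1\cdots x_d$ and $s\in\{0,1,2\}$, let
\[
r_s(x):=\sum_{h=1}^d\bigl((x_h+s)\bmod 3\bigr)\,3^{d-h}.
\]
Each $r_s$ is a bijection from the leaves to $\{0,\dots,q-1\}$; these are the three orders of Newman and Nikolov~\cite{NN}. The three shifts of any digit sum to $3$, so the ranks obey the linear relation
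\begin{equation}\label{eq:linear}
r_0(x)+r_1(x)+r_2(x)=\tfrac32(q-1).
\end{equation}
Give each node $p$ a label $\lambda(p)\in\{0,\dots,n-1\}$. The root has label $0$, and
\[
\lambda(p0)=\lfloor n/2\rfloor,\qquad \lambda(p1)=0,\qquad \lambda(p2)=\bigl(\lambda(p)-\lfloor n/2\rfloor\bigr)\bmod n .
\]
The \emph{gadget} $G$ has $\lambda(x)$ goods at each leaf $x$, so $|G|\le nq$. A good inherits the ranks of its leaf. For $y\in\{0,\dots,q\}$, let $P_s(y):=\{g\in G:r_s(g)<y\}$.

\begin{lemma}\label{lem:gadget}
Let $B$ be any set of goods.
\begin{enumerate}
\item[(a)] There are $y_0,y_1,y_2$ with $\sum_{s=0}^2\delta_B(P_s(y_s))\le\frac32\delta_B(G)-\frac d{12}$.
\item[(b)] If $d\ge16$, then for all real numbers $\alpha_0,\alpha_1,\alpha_2$,
\[
\sum_{s=0}^2\sum_{y=0}^q\bigl|\alpha_s+\delta_B(P_s(y))\bigr|\ge\frac{q\sqrt d}{42}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\delta=\delta_B$. For a node $p$, let $G_p$ be the set of goods at leaves below $p$. Let $L_s(p)$ be the set of goods at leaves that precede, under $r_s$, all leaves below $p$. Define
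\[
Z(p):=\sum_{s=0}^2\Bigl(\delta(L_s(p))+\tfrac12\delta(G_p)\Bigr).
\]
At the root $Z$ equals $\frac32\delta(G)$, and at a leaf $x$,
\begin{equation}\label{eq:leaf}
Z(x)=\sum_{s=0}^2\frac{\delta(P_s(r_s(x)))+\delta(P_s(r_s(x)+1))}{2}.
\end{equation}

Fix an internal node $p$ and put $f_a:=\delta(G_{pa})$, with indices taken modulo $3$. Child $a+1$ precedes child $a$ in exactly one of the three orders, and child $a+2$ precedes it in exactly two. Therefore
\[
Z(pa)-Z(p)=f_{a+1}+2f_{a+2}+\tfrac32f_a-\tfrac32(f_0+f_1+f_2)=\tfrac12(f_{a+2}-f_{a+1}).
\]
By induction from the leaves, $|G_{p'}|\equiv\lambda(p')\pmod n$ for every node $p'$. Hence $f_1-f_0\in\mathbb Z+\lfloor n/2\rfloor/n$, and $\lfloor n/2\rfloor/n\in[\frac13,\frac12]$ gives $|f_1-f_0|\ge\frac13$. We conclude:
\begin{quote}
$(*)$\quad At every internal node the three increments of $Z$ sum to zero, and one of them has absolute value at least $1/6$.
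\end{quote}

(a) By $(*)$, every internal node has a child at which $Z$ drops by at least $1/12$. Follow such children to a leaf $x$. For each $s$, let $y_s\in\{r_s(x),r_s(x)+1\}$ give the smaller of the two terms in~\eqref{eq:leaf}.

(b) Let $x$ be a uniformly random leaf and put $Z_h:=\alpha_0+\alpha_1+\alpha_2+Z(x_1\cdots x_h)$. By $(*)$, the sequence $Z_0,\dots,Z_d$ is a martingale. By~\eqref{eq:leaf}, the sum in (b) is at least $q\,\E|Z_d|$. It thus suffices to prove $\E|Z_d|>R/2$, where $R:=\sqrt d/21>1/6$. The argument below is a simple case of Burkholder's weak-type bound for the square function~\cite{Bur}.

Suppose that $\E|Z_d|\le R/2$. Then $\E|Z_h|\le R/2$ for all $h$ by Jensen's inequality, so $\Pr[|Z_h|\le R]\ge1/2$. Define
\[
\psi(z):=\begin{cases}z^2&\text{if }|z|\le2R,\\ 4R|z|-4R^2&\text{otherwise.}\end{cases}
\]
This function is convex and differentiable, and $0\le\psi(z)\le4R|z|$. The remainder $\beta(z,\xi):=\psi(z+\xi)-\psi(z)-\psi'(z)\xi$ is nonnegative, convex in $\xi$, and zero at $\xi=0$. For $|z|\le R$ it equals $1/36$ at $\xi=\pm1/6$, and so it is at least $1/36$ whenever $|\xi|\ge1/6$. The martingale property and $(*)$ now give
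\[
\E\psi(Z_{h+1})-\E\psi(Z_h)=\E\beta(Z_h,Z_{h+1}-Z_h)\ge\frac12\cdot\frac13\cdot\frac1{36}=\frac1{216}.
\]
Summing over $h$ yields $d/216\le\E\psi(Z_d)\le4R\cdot R/2=2d/441$, which is false.
\end{proof}

Relation~\eqref{eq:linear} is what allows the two lemmas to be used together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d:=(5000k)^2$ and $q:=3^d$, and take $c$ disjoint copies $G^0,\dots,G^{c-1}$ of the gadget. They contain at most $cnq\le cn2^{Ck^2}$ goods for a suitable $C$. For $g\in G^b$ set
\[
v(g):=q+r_1(g)-r_0(g),\qquad w(g):=3qb+1+r_0(g).
\]
Add goods with $v=w=0$ until there are $m$ goods; these lie in no $T_i(\theta)$ with $\theta\ge0$. Let $u_i:=w+t_iv$, where each of the values $t_i=0,1,\frac12$ is used by at least $\lfloor n/3\rfloor\ge n/5$ agents. By~\eqref{eq:linear}, for $g\in G^b$,
\[
u_i(g)-3qb=\begin{cases}
1+r_0(g)&\text{if }t_i=0,\\
1+q+r_1(g)&\text{if }t_i=1,\\
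(5q+1)/4-r_2(g)/2&\text{if }t_i=\frac12.
\end{cases}
\]
All of these numbers lie in $[1,2q]$. Lemma~\ref{lem:market} therefore applies with $U=3qc$ and $V=2q$. If the desired allocation exists, one of its bundles $B$ satisfies
\begin{equation}\label{eq:upper}
\frac1n\sum_i\int_0^U|\delta_B(T_i(\theta))|\dd\theta\le6kqc+4qc\le10kqc .
\end{equation}

Fix $b$, and let $P_s(y)$ refer to the copy $G^b$. For $\theta\in[3qb,3q(b+1))$, the set $T_i(\theta)$ contains all later copies and misses all earlier ones. Its intersection with $G^b$ is
\[
G^b\setminus P_0(y),\qquad G^b\setminus P_1(y),\qquad\text{or}\qquad P_2(y)
\]
in the three respective cases $s=0,1,2$. Each $y\in\{0,\dots,q\}$ occurs on its own interval of values of $\theta$, of length at least $1/2$. On that interval, $|\delta_B(T_i(\theta))|=|\alpha_s+\delta_B(P_s(y))|$ for a number $\alpha_s$ that does not depend on $y$.

By Lemma~\ref{lem:gadget}(b), three agents with distinct values of $t_i$ together contribute at least $q\sqrt d/84$ to the integrals over this range of $\theta$. There are $c$ ranges and at least $n/5$ disjoint such triples of agents. So the left side of~\eqref{eq:upper} is at least $qc\sqrt d/420>10kqc$, a contradiction.
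\end{proof}

Round-robin is SD-EF1, since an agent weakly prefers her $h$th pick to everyone's $(h+1)$st. It is also EF$\lceil m/n\rceil$ for the market, since no bundle has more than $\lceil m/n\rceil$ goods. Together with Theorems~\ref{thm:two} and~\ref{thm:main}, this gives the following answer to the question of~\cite{BELS}.

\begin{corollary}\label{cor:main}
SD-EF1 w.r.t.\ the subjective utilities and EF1 w.r.t.\ the market valuation can be guaranteed together if and only if $n\le2$. For $m\ge n\ge3$ and fixed $k$, the least $c\ge1$ for which SD-EF$k$ for the agents can be guaranteed together with EF$c$ for the market is $\Theta(m/n)$, with constants depending only on $k$.
\end{corollary}

We have not optimized $C$, and the instances above are extremely large.

\begin{open}
How many goods are needed in a three-agent instance where SD-EF1 for the agents is incompatible with EF1 for the market?
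\end{open}

\section{Relaxing the Agents' Guarantee}\label{sec:relax}

Theorem~\ref{thm:main} shows that market EF1 forces $k=\Omega(\sqrt{\log(m/n)})$ when $n\ge3$. We now prove two more lower bounds on $k$, and then an upper bound.

\subsection{Stochastic Dominance on Both Sides}

If the market guarantee is also ordinal, the market can supply one of the three orders. For two agents, the next result is essentially a consequence of the one-sided bound in~\cite{NN}.

\begin{theorem}\label{thm:both}
For all $n\ge2$ and $m\ge3n$, there is an instance in which every allocation that is SD-EF$k$ w.r.t.\ both the subjective utilities and the market valuation has $k\ge\frac1{42}\lfloor\log_3(m/n)\rfloor$.
\end{theorem}

\begin{proof}
Take the gadget $G$ with $d=\lfloor\log_3(m/n)\rfloor$, and add goods of zero utility and zero market value until there are $m$. On $G$, let $u_1=q-r_0$, let $u_j=1+r_1$ for $j\ge2$, and let $v=q-r_2$. Consider an allocation $A$ as in the statement and write $\delta=\delta_{A_1}$.

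Let $T$ be $P_0(y)$ or $P_2(y)$. It is a top set of $u_1$ or of $v$, so $\delta(T)\ge\delta_{A_j}(T)-k$ for all $j$. Averaging over $j$ gives $\delta(T)\ge-k$.

Next, $T=G\setminus P_1(y)$ is a top set of every agent $j\ge2$. Hence $\delta(T)\le\delta_{A_j}(T)+k$ for all $j$, and averaging gives $\delta(T)\le k$. It follows that $\delta(P_1(y))\ge\delta(G)-k$ and, taking $y=0$, that $\delta(G)\le k$.

By Lemma~\ref{lem:gadget}(a), $\delta(G)-3k\le\frac32\delta(G)-d/12$. Thus $d/12\le3k+k/2$, that is, $k\ge d/42$.
\end{proof}

\subsection{Many Agents}

Lemma~\ref{lem:market} allows every agent to have her own coefficient $t_i$. Using all $n$ coefficients gives a lower bound that is polynomial in $n$. We apply the volume argument of Lov\'asz, Spencer, and Vesztergombi~\cite{LSV} (see also Larsen~\cite{Lar}) to a configuration of points and lines. The required determinant comes from a trace estimate in the style of Chazelle and Lvov~\cite{CL}.

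\begin{theorem}\label{thm:many}
There is an absolute constant $\gamma>0$ such that, for all $n$ and $m\ge n^4$, there is an instance in which no allocation is SD-EF$k$ w.r.t.\ the subjective utilities and EF$k$ w.r.t.\ the market valuation for any $1\le k<\gamma\sqrt n$.
\end{theorem}

\begin{proof}
Consider the $n^3$ points $(x,y)\in\{0,\dots,n-1\}\times[n^2]$ and the $2n^3$ lines $y+(i-1)x=b$, for $i\in[n]$ and $b\in[2n^2]$. Let $H$ be their incidence matrix, with one row for each line. Every point lies on exactly $n$ lines, every line contains at most $n$ points, and two points share at most one line.

\emph{A large determinant.}
The matrix $K=H^{\mathsf T}H$ has diagonal entries $n$. Its other entries are $0$ or $1$, with at most $n(n-1)$ ones in each row. Hence $\operatorname{tr}K=n^4$ and $\operatorname{tr}K^2\le2n^5$. Let $r$ be the number of eigenvalues of $K$ that are at least $n/2$. These eigenvalues sum to at least $n^4/2$, so Cauchy--Schwarz gives $r\ge n^3/8$.

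The $r$th elementary symmetric polynomial in the eigenvalues of $K$ is at least $(n/2)^r$. By the Cauchy--Binet formula, it equals the sum of the squares of all $r\times r$ minors of $H$. There are at most $2^{3n^3}\le2^{24r}$ such minors. So some $r\times r$ submatrix $H'$, with column set $J$, satisfies
\[
|\det H'|\ge(6\rho)^r,\qquad\text{where }\rho:=\frac{\sqrt{n/2}}{6\cdot2^{12}}.
\]

\emph{The instance.}
The set $\{\varphi\in\mathbb R^J:\|H'\varphi\|_1\le\rho r\}$ has volume $(2\rho r)^r/(r!\,|\det H'|)\le(e/3)^r<1$. Its integer translates cannot cover $[0,1)^J$. Hence there is $\alpha\in[0,1)^J$ such that
\begin{equation}\label{eq:far}
\|H'(z-\alpha)\|_1>\rho r\qquad\text{for every }z\in\mathbb Z^J .
\end{equation}
Place $\lfloor n\alpha_p\rfloor$ goods at each point $p\in J$, which uses at most $n^4$ goods. A good at $(x,y)$ has $w=y$ and $v=nx$, and the remaining goods have $w=v=0$. With $t_i=(i-1)/n$, the utility $u_i=w+t_iv$ of a good at $(x,y)$ is $y+(i-1)x$.

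\emph{The bound.}
Suppose that an allocation as in the statement exists for some $k\ge1$. Let $B$ be the bundle given by Lemma~\ref{lem:market} with $U=2n^2$, $V=n^2$, and $c=k$. Let $z_p$ count the goods of $B$ at $p$, and put $f_p:=z_p-\lfloor n\alpha_p\rfloor/n$. The vectors $f$ and $z-\alpha$ differ by at most $1/n$ in each coordinate, and each row of $H'$ has at most $n$ ones. By~\eqref{eq:far}, $\|H'f\|_1\ge(\rho-1)r$.

The entry of $H'f$ for the line $(i,b)$ is $\delta_B(T_i(b-1))-\delta_B(T_i(b))$. Since $T_i(\theta)$ is constant on $[b-1,b)$ and $T_i(U)=\emptyset$,
\[
(\rho-1)r\le2\sum_i\int_0^U|\delta_B(T_i(\theta))|\dd\theta\le2n(2kU+2kV)=12kn^3\le96kr .
\]
Thus $k\ge\rho/97$, which is a constant multiple of $\sqrt n$.
\end{proof}

\subsection{An Upper Bound}

The next theorem matches Theorem~\ref{thm:both} for fixed $n$, and Theorem~\ref{thm:many} up to a factor of $\log m$.

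\begin{theorem}\label{thm:upper}
Every instance with $m\ge2$ has an allocation that is SD-EF1 w.r.t.\ the market valuation and SD-EF$k$ w.r.t.\ the subjective utilities, for some $k=O(\sqrt n\log m)$.
\end{theorem}

We use the following bound of Spencer, Srinivasan, and Tetali~\cite{SST}. As their manuscript is unpublished, we recall the standard proof.

\begin{lemma}[\cite{SST}]\label{lem:sst}
Given $\ell$ linear orders on a set of at most $m$ elements, where $m\ge2$, the elements can be signed $\pm1$ so that every prefix of every order has sum $O(\sqrt\ell\log m)$ in absolute value.
\end{lemma}

\begin{proof}
The partial coloring theorem of Lovett and Meka~\cite{LM} states the following. Let $x\in[-1,1]^p$, and let vectors $a_j\in\mathbb R^p$ and numbers $\tau_j\ge0$ satisfy $\sum_je^{-\tau_j^2/16}\le p/16$. Then there is $x'\in[-1,1]^p$ with at least $p/2$ coordinates equal to $\pm1$ and with $|\langle x'-x,a_j\rangle|\le\tau_j\|a_j\|_2$ for all $j$.

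Start from $x=0$. Apply the theorem to the $p$ coordinates that are not yet $\pm1$, taking as vectors the indicators of the complete dyadic intervals in the $\ell$ induced orders. There are at most $\ell p/2^h$ intervals of length $2^h$. Choose $h_0$ with $64\ell\le2^{h_0}<128\ell$, and give an interval of length $2^h$ the threshold $5\sqrt{\max\{h_0-h,0\}}$. The sum in the hypothesis is then at most $p/32+p/64$. A prefix is a disjoint union of dyadic intervals of distinct lengths, so its sum changes by at most $\sum_{h<h_0}5\sqrt{h_0-h}\,2^{h/2}=O(\sqrt\ell)$. After $O(\log m)$ rounds, all coordinates are $\pm1$.
\end{proof}

We combine this with binary rounding~\cite{LSV} and recursive splitting~\cite{DS}, taking care that both respect the market ranking.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $m\le n$, give each agent at most one good. Otherwise, fix strict rankings for the agents and the market, and add fewer than $n$ goods at the bottom of all rankings so that $n$ divides $m$. Cut the market ranking into \emph{blocks} of $n$ consecutive goods. As observed in~\cite{BELS}, giving each agent one good from each block ensures SD-EF1 for the market. Let $D=O(\sqrt n\log m)$ be the bound of Lemma~\ref{lem:sst} for $2n$ orders.

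\emph{Rounding.}
Let $S\subseteq\itms$, and let $x\in[0,1]^S$ have an integer sum on every block. We claim that there is $x'\in\{0,1\}^S$ with the same block sums such that $|\sum_{g\in S\cap T}(x'_g-x_g)|\le2D$ for every prefix $T$ of every agent's ranking.

Suppose first that all entries of $x$ are multiples of $2^{-h}$, with $h\ge1$. Each block contains an even number of odd multiples. Match these goods within blocks into ordered pairs $(g_e,g'_e)$. Each agent's ranking gives two orders of the pairs, one by $g_e$ and one by $g'_e$. Let $\chi_e$ be the signs from Lemma~\ref{lem:sst} for these $2n$ orders. Add $2^{-h}\chi_e$ to the entry of $g_e$ and subtract it from the entry of $g_e'$.

The entries stay in $[0,1]$ and become multiples of $2^{-(h-1)}$. Block sums are unchanged, and each prefix sum changes by at most $2^{-h}\cdot2D$. Repeating this step proves the claim for dyadic $x$. A general $x$ is a limit of dyadic vectors in $[0,1]^S$ with the same block sums. As there are finitely many choices of $x'$, the claim follows.

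\emph{Splitting.}
Initially all $n$ agents share $\itms$. Suppose that a group of $a\ge2$ agents shares a set $S$ with exactly $a$ goods in each block. Divide it into groups of sizes $a_1=\lfloor a/2\rfloor$ and $a_2=\lceil a/2\rceil$. Round the constant vector $a_1/a$ on $S$ to obtain a set $S_1$, and let $S_2=S\setminus S_1$. For $j=1,2$, the set $S_j$ has $a_j$ goods in each block, and for every prefix $T$ of an agent's ranking,
\[
\left|\frac{|S_j\cap T|}{a_j}-\frac{|S\cap T|}{a}\right|\le\frac{2D}{a_j}.
\]
Recurse until every group is a single agent. Each split multiplies the group size by at most $2/3$, so the reciprocals of the sizes along any branch sum to at most $3$. Hence $|\delta_{A_j}(T)|\le6D$ for all agents $j$ and all such prefixes $T$. The allocation is thus SD-EF$\lceil12D\rceil$ for the agents, and it gives every agent one good from each block. Deleting the added goods preserves both properties.
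\end{proof}

For a fixed number of agents, one gap remains.

\begin{open}\label{open:gap}
For fixed $n\ge3$, is there always an allocation that is EF1 w.r.t.\ the market valuation and SD-EF$k$ w.r.t.\ the subjective utilities with $k=O(\sqrt{\log m})$?
\end{open}

Our lower bound passes through an average over top sets, and the root-mean-squared discrepancy of a fixed number of permutations is $O(\sqrt{\log m})$~\cite{Franks}. A negative answer therefore seems to need a different argument. By Theorem~\ref{thm:both}, a positive answer must use the market values themselves and not just their ranking.

\section{Conclusion and Future Work}

The two sides of fair division with market values are not interchangeable. An ordinal guarantee for the market is always compatible with EF1 for the agents~\cite{BELS}. An ordinal guarantee for the agents is compatible with EF1 for the market only when there are at most two agents. Beyond that, it can force market envy proportional to the size of a bundle, even after any constant relaxation.

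Besides Open Question~\ref{open:gap}, it remains to find the exact joint dependence of $k$ on $n$ and $m$. It would also be useful to identify restrictions on rankings or prices under which Theorem~\ref{thm:two} extends to more agents.

\end{document}
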